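\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,tikz}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RB}{\operatorname{RB}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sh}[1]{\{#1\}}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Refined elliptic tropical invariants via irrational slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Schroeter and Shustin that the refined
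count of elliptic plane tropical curves with marked vertices is independent of the point
constraints. The proof covers all degrees and all numbers of marked vertices. Its idea is to add
an irrational vector $\eps$ to the slopes of the cycle. Collinear cycles then disappear, and in
codimension one a curve can only lose an edge or a triangle. The weights of collinear cycles
are recovered in the limit $\eps\to0$.
\end{abstract}

\tableofcontents

\section{Introduction}

F. Block and L. G\"ottsche \cite{BG} deformed Mikhalkin's multiplicity \cite{Mi} of a plane
tropical curve by a parameter $y$. I. Itenberg and G. Mikhalkin \cite{IM} proved that, in every
genus, the resulting count is the same for all generic point constraints. For rational curves,
L.~G\"ottsche and F. Schroeter \cite{GS} allowed some of the marked points to be vertices, and so
refined the broccoli invariants of \cite{GMS}.

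F. Schroeter and E. Shustin \cite{SS} carried this over to genus one. Here a new phenomenon
occurs: even for generic constraints, the cycle may consist of two edges with the same image.
Such \emph{collinear cycles} receive special weights $\Psi^{(1)},\Psi^{(2)}$, and they cause most
of the work in the proof of invariance. That proof classifies the walls into eight kinds, or eleven
with subcases \cite[Lemma 2.7]{SS}, and then crosses each of them. Later E. Shustin and
U.~Sinichkin \cite{ShSi}, also working with collinear cycles, extended the invariant to any genus
when there is one marked vertex or the points are in Mikhalkin position. G. M\'evel \cite{Me}
gave a floor diagram version for $h$-transverse polygons.

The {\bf aim} of this note is to prove the full theorem of Schroeter and Shustin (Theorem
\ref{main} below) without ever degenerating a collinear cycle. The {\bf proof has two steps}.
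\begin{itemize}
\item We count curves whose cycle has slopes in $\eps+\Z^2$, for an irrational vector $\eps$, and
add a correction from rational curves. This count is invariant (Proposition \ref{twisted}). At a
wall, either one edge or one triangle shrinks. The first case needs a single telescoping identity,
and the second a single geometric series.
\item We keep the constraints fixed and let $\eps\to0$. The limit is the count of \cite{SS}
(Section \ref{sec-limit}).
\end{itemize}
The proof uses no earlier invariance theorem, no dimension count for moduli spaces, and no dual
subdivisions.

Several ingredients come from earlier work. The wall-crossing scheme is that of A.~Gathmann and
H. Markwig \cite{GM}. The two identities (\ref{jacobi}) are signed forms of those in \cite{IM} and
\cite{GS}. The first is the Jacobi identity of the quantum torus Lie algebra, which S. Lanzat and
M. Polyak \cite{LP} used to count rational curves with arbitrary real slopes. Moments and the
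tropical Menelaus relation are taken from \cite{Mi1}; see also \cite{Bl}. The cancellation in
Section \ref{sec-triangle} is modelled on \cite[Section 4.6]{SS}, and Lemma \ref{lattice} is a
shifted analogue of \cite[Lemma 4.2]{SS}. A splitting of $\Psi^{(2)}$ into three summands (cf. Lemma
\ref{psi}) appears in \cite{ShSi}. What is new, to our knowledge, is the irrational shift of the
cycle, the invariant it produces, and the passage to the limit. The argument is specific to genus
one.

\section{Plane marked tropical curves with real slopes}

Throughout, $\Delta$ is a finite multiset in $\Z^2\setminus\{0\}$ that has zero sum and spans
$\R^2$. The integers $n_v>0$ and $n_e\ge0$ satisfy $2n_v+n_e=|\Delta|$, and $n=n_v+n_e$. We write
$a\wedge b=\det(a,b)$.

\subsection{Marked graphs and types}

A \emph{marked graph} is a finite connected graph $\Gamma$ of genus $b_1(\Gamma)\le1$ with the
following data:
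\begin{itemize}
\item unbounded edges (\emph{ends}), labeled bijectively by the elements of $\Delta$, where equal
vectors count as different labels;
\item distinct \emph{marked} vertices $\bp=(p_1,\dots,p_n)$ of valency $\ge2$, all other vertices
having valency $\ge3$;
\item a \emph{slope} $a_E\in\R^2$ for each oriented edge $E$, which changes sign with the orientation.
\end{itemize}
We require that an end, oriented to infinity, has its label as slope, and that the slopes of the
edges leaving any vertex sum to zero. For a trivalent vertex $V$ put $\mu(V)=|a\wedge b|$, where
$a,b$ are two of the slopes at $V$. Marked graphs are taken up to isomorphism. We shall use two
simple facts.
\begin{enumerate}
\item[(F1)] The slope of an edge outside the cycle is the sum of a part of $\Delta$. So is the
difference of any two slopes along the oriented cycle. These vectors are therefore integral, of
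norm at most $D=\sum_{a\in\Delta}|a|$.
\item[(F2)] If there is no cycle, or the cycle has at least three edges, then the underlying graph has
no nontrivial automorphism fixing the ends and the marked vertices. Indeed, this holds for trees,
and each vertex of the cycle is marked or carries a tree.
\end{enumerate}

\begin{definition}
A {\bf type} is a marked graph such that
\begin{enumerate}
\item[(T1)] all vertices have valency at most three;
\item[(T2)] each component of $\Gamma\setminus\bp$ is a tree with exactly one end;
\item[(T3)] $\mu(V)\ne0$ for every unmarked vertex $V$.
\end{enumerate}
\end{definition}

Unless we are going around the cycle, we orient the edges of a type towards the end of their
component of $\Gamma\setminus\bp$. Then no edge enters a marked vertex, and exactly two edges, with
independent slopes, enter each unmarked vertex. In particular, no slope is zero. The
\emph{sources} of an edge $E$ are the edges that start at a marked vertex and begin an oriented
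path ending with $E$. Thus $E$ has only one source exactly when it starts at a marked vertex itself.

We need the following families of types.
\begin{itemize}
\item For $\eps\in\R^2$, the family $\cE_\eps$ consists of the types of genus one in which
$p_1,\dots,p_{n_v}$ are trivalent, the other marked vertices are bivalent, and the slopes along
the cycle lie in $\eps+\Z^2$ for one of its two orientations.
\item The family $\cR$ consists of the types of genus zero with the same valencies, except that
exactly one of $p_1,\dots,p_{n_v}$ is bivalent. We call it the \emph{distinguished} vertex $p$,
and denote by $a_\Gamma$ the slope at $p$, defined up to sign.
\end{itemize}

\subsection{Placements}

A \emph{placement} of a marked graph assigns a point $h(V)\in\R^2$ to each vertex and a
\emph{length} $l_E\in\R$ to each bounded edge, so that $h(V)-h(U)=l_Ea_E$ whenever $E$ runs from
$U$ to $V$. It \emph{passes through} $\bx=(x_1,\dots,x_n)\in\R^{2n}$ if $h(p_i)=x_i$ for all $i$.
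A collection of lengths comes from a placement if and only if
\begin{equation}\label{closing}
\sum_{E\text{ in the oriented cycle}}l_Ea_E=0 .
\end{equation}
A placement of a type with integral slopes and positive lengths is a marked plane tropical curve
in the usual sense, with labeled ends. Its bivalent vertices are the marked points on edges.

The \emph{moment} of an oriented edge is $M_E=h(U)\wedge a_E$, where $U$ is either endpoint.
Since the slopes leaving a vertex sum to zero, so do the moments. This is the \emph{Menelaus
relation}. For a type it gives
\begin{equation}\label{moment}
M_E=\sum x_i\wedge a_F ,
\end{equation}
where $F$ runs over the sources of $E$, and $p_i$ is the initial vertex of $F$.

\begin{lemma}\label{unique}
A type has exactly one placement through each $\bx\in\R^{2n}$. Its lengths are linear forms
$l_E(\bx)$ that depend continuously on the slopes. All linear relations among these forms follow
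from (\ref{closing}).
\end{lemma}

{\bf Proof.} Follow the orientation. Each unmarked vertex must be placed at the intersection of
two non-parallel lines that are already known. This gives the first two claims. The last one holds
because every solution of (\ref{closing}) comes from a placement through some $\bx$.
\proofend

Let $C(\Gamma)\subset\R^{2n}$ be the open cone where all $l_E(\bx)>0$, and let $\chi_\Gamma$ be its
indicator function. Suppose that $\Gamma$ has genus one and $C(\Gamma)\ne\emptyset$. By (T2) the
cycle has both a marked and an unmarked vertex, so by (T3) and (\ref{closing}) it has at least
three edges. Moreover, $0$ is a convex combination of the slopes along the cycle, so by (F1) they have
norm at most $D$. Since a type of genus $g$ has $|\Delta|+2g-2$ trivalent vertices, \emph{only
finitely many types in $\cE_\eps\cup\cR$ have a nonempty cone}.

We record one formula for later use. Suppose that an edge $E$ runs from an unmarked vertex $U$ to $V$.
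Let $E_1,E_2$ be the edges entering $U$, and $E_3$ the second edge entering $V$. Denote their
slopes and moments by $a_j$ and $M_j$. Then
\begin{equation}\label{three}
(a_2\wedge a_3)M_1+(a_3\wedge a_1)M_2+(a_1\wedge a_2)M_3
=l_E\,(a_1\wedge a_2)\big((a_1+a_2)\wedge a_3\big).
\end{equation}
This follows from $h(V)=h(U)+l_E(a_1+a_2)$ and the identity
\begin{equation}\label{cramer}
(a_2\wedge a_3)a_1+(a_3\wedge a_1)a_2+(a_1\wedge a_2)a_3=0 ,
\end{equation}
valid for any three vectors in the plane.

\subsection{Vanishing edges in codimension zero and one}

Call a type \emph{flat} if its cycle is a triangle with exactly one marked vertex, and the two
sides at this vertex have parallel slopes. The third side is called the \emph{base}.

\begin{lemma}\label{flat}
Let $\Gamma$ be a type whose cycle has at least three edges. The form $l_E$ vanishes identically
if and only if $\Gamma$ is flat and $E$ is its base.
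\end{lemma}

{\bf Proof.} The endpoints of a base lie on one line through the marked point. By (T3), the slope
of the base is transversal to this line, so its length is zero.

Conversely, let $l_E\equiv0$, where $E$ runs from $U$ to $V$, and let $E_3$ be the second edge
entering $V$. Among the sources of $E$ and $E_3$, \emph{at most one pair} can have a common initial
vertex, because the genus is one.

Suppose that $U=p_i$. Then $M_3\equiv x_i\wedge a_3$. By (\ref{moment}), some source of $E_3$ starts at
$p_i$, and it forms the pair with $E$. Any other source of $E_3$ would bring into $M_3$ a variable
that cannot cancel. Hence $E_3$ itself starts at $p_i$, and the cycle has two edges, a
contradiction.

So $U$ is unmarked, and the left side of (\ref{three}) vanishes identically. The form
$(a_1\wedge a_2)M_3$ is nonzero, as one sees by translating all the points. It must therefore
share a variable $x_i$ with $M_1$ or $M_2$, say with $M_1$. This uses up the pair, so no other source
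can cancel. Considering the sources of $E_2$, we get $a_3\wedge a_1=0$, and hence $a_2\wedge a_3\ne0$.
It follows that $E_1$ and $E_3$ have no further sources. Thus both start at $p_i$, and $\Gamma$ is
flat with base $E$.
\proofend

Call $\eps\in\R^2$ \emph{irrational} if $a\wedge\eps\notin\Z$ for all $a\in\Z^2\setminus\{0\}$.
Such vectors are dense. For irrational $\eps$, the cosets $\pm\eps+\Z^2$ are disjoint, and they miss
every line through two lattice points. Two distinct vectors $u,u'\in\eps+\Z^2$ are independent,
since $u\wedge u'=u\wedge(u'-u)\notin\Z$. Consequently, \emph{a linear relation with positive
coefficients among vectors of $\eps+\Z^2$ involves at least three distinct vectors}.

\begin{lemma}\label{walls}
Let $\eps$ be irrational, let $\Gamma\in\cE_\eps\cup\cR$, and let $\bx^*\in\partial C(\Gamma)$ consist of
distinct points. Let $Z$ be the set of edges with $l_E(\bx^*)=0$, and suppose that the forms
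$l_E$, $E\in Z$, are proportional. Then
\begin{enumerate}
\item[(i)] either $Z$ is one edge and, in genus one, the slopes of the cycle edges outside $Z$
include three pairwise independent vectors;
\item[(ii)] or $Z$ is a triangle with trivalent vertices, exactly one of which is marked.
\end{enumerate}
\end{lemma}

{\bf Proof.} In genus zero the forms $l_E$ are independent by Lemma \ref{unique}, so $|Z|=1$.

Suppose that there is a cycle and that it is not contained in $Z$. At $\bx^*$, equation (\ref{closing}) is a
positive relation among the slopes of its edges outside $Z$, so three of these slopes are pairwise
independent. Then (\ref{closing}) can be solved with arbitrary lengths on $Z$, and again $|Z|=1$.

Suppose that $Z$ contains the cycle. By Lemma \ref{unique}, the forms $l_E$, $E\in Z$, have rank at
least $|Z|-2$, so $|Z|\le3$. As $C(\Gamma)\ne\emptyset$, the cycle has three distinct slopes.
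Hence $Z$ is a triangle without bivalent vertices. It has a marked vertex by (T2), and only one
because the points $x_i^*$ are distinct.
\proofend

\section{The refined elliptic count}

Put $y=z^2$ and
$$\sh t=z^t-z^{-t},\qquad \ch t=z^t+z^{-t},\qquad c(t)=\frac{\ch t}{\sh t}\,.$$
We shall use the product rules
\begin{equation}\label{rules}
\sh s\sh t=\ch{s+t}-\ch{s-t},\qquad \sh s\ch t-\ch s\sh t=2\sh{s-t}.
\end{equation}

We recall the count of \cite[Section 3.3]{SS}. It involves two kinds of curves through $\bx$, both
with unlabeled ends.

The curves of the first kind are the trivalent elliptic curves, that is, the placements with positive
lengths of the types in $\cE_0$. The weight of such a curve is
\begin{equation}\label{weight}
\frac{\rho}{|\Aut|}\ \prod_{V\text{ marked, trivalent}}\frac{\ch{\mu(V)}}{\ch1}
\ \prod_{V\text{ unmarked}}\frac{\sh{\mu(V)}}{\sh1}\,.
\end{equation}
Here $\rho$ depends only on $\Delta$. It is a product over the ends, in which an end whose slope has
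lattice length $k$ gives $\sh k/(k\sh1)$ for even $k$, and $\ch k/(k\ch1)$ for odd $k$.

In a curve of the second kind, a collinear cycle joins a marked trivalent vertex $p$ to an
unmarked four-valent one. Merging the two edges of the cycle gives a rational curve with type
$\Gamma\in\cR$ and distinguished vertex $p$. One obtains in this way exactly the rational curves
for which the lattice length $m$ of $a_\Gamma$ is at least $2$, and it is these rational curves
that are counted. By (T2), the vertex $p$ has one or two neighbors $V_j$, and they are unmarked.
Write $\mu_j=\mu(V_j)=m\nu_j$. The weight of the rational curve is (\ref{weight}), with the
product of the factors of the neighbors replaced, respectively, by
\begin{align*}
\Psi^{(1)}(m,\nu_1)&=\frac{2}{\sh1^2\ch1}\left[\frac{\sh{\mu_1-1}}{\sh1}
-m\frac{\sh{\mu_1-m}}{\sh m}-\frac{\sh{\mu_1-\nu_1}}{\sh{\nu_1}}\right],\\
\Psi^{(2)}(m,\nu_1,\nu_2)&=\frac{\sh{\mu_2}}{\sh1}\,\Psi^{(1)}(m,\nu_1)
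+\frac{\sh{\mu_1}}{\sh1^3\ch1}\left[(m-1)\ch{\mu_2}-2\frac{\sh{\mu_2-\nu_2}}{\sh{\nu_2}}\right].
\end{align*}
(In the second formula we have grouped the first, second and fourth terms of the formula in \cite{SS}.)
Both expressions vanish for $m=1$, so we may sum over all of $\cR$.

Let $\RB_y(\Delta,1,(n_v,n_e),\bx)$ be the sum of all these weights. Call $\bx$ \emph{generic} if it
lies on the boundary of no cone $C(\Gamma)$, $\Gamma\in\cE_0\cup\cR$. No other general position
assumption is needed.

\begin{theorem}[Schroeter and Shustin {\cite[Theorem 3.7]{SS}}]\label{main}
For all $\Delta$, $n_v$, $n_e$ as above, $\RB_y(\Delta,1,(n_v,n_e),\bx)$ takes the same value at
all generic $\bx\in\R^{2n}$.
\end{theorem}

We first bring the count into a more convenient form. Put $f_m(\nu)=m\,c(m\nu)-c(\nu)$.

\begin{lemma}\label{psi}
We have
\begin{equation}\label{fsum}
\sum_{j=1}^{m-1}\sh{j\nu}\sh{(m-j)\nu}=\sh{m\nu}f_m(\nu),
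\end{equation}
$$\Psi^{(1)}=\frac{\sh{\mu_1}}{\sh1^2\ch1}\big(f_m(\nu_1)-f_m(1)\big),\qquad
\Psi^{(2)}=\frac{\sh{\mu_1}\sh{\mu_2}}{\sh1^3\ch1}\big(f_m(\nu_1)+f_m(\nu_2)-f_m(1)\big).$$
\end{lemma}

{\bf Proof.} Let $\mu=m\nu$. By (\ref{rules}), $2\sh{\mu-k}/\sh k=\sh\mu c(k)-\ch\mu$. Taking
$k=1,m,\nu$ gives the formula for $\Psi^{(1)}$. The left side of (\ref{fsum}) equals
$$\sum_{j=1}^{m-1}\big(\ch\mu-\ch{(m-2j)\nu}\big)=(m-1)\ch\mu-2\frac{\sh{\mu-\nu}}{\sh\nu}
=m\ch\mu-\sh\mu c(\nu).$$
This proves (\ref{fsum}) and also evaluates the bracket in $\Psi^{(2)}$.
\proofend

For a marked graph satisfying (T1), set
$$w(\Gamma)=\prod_{V\text{ marked, trivalent}}\ch{\mu(V)}\ \prod_{V\text{ unmarked}}\sh{\mu(V)} .$$
Let $S$ be the group of permutations of equal vectors in $\Delta$. By (F2), each counted curve has
$|S|/|\Aut|$ labelings. Counting the vertices and using Lemma \ref{psi}, we get
$$\RB_y(\Delta,1,(n_v,n_e),\bx)=\frac{\rho}{|S|\,\ch1^{n_v}\sh1^{|\Delta|-n_v}}\;N(\bx),$$
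where
\begin{equation}\label{N}
N=\sum_{\Gamma\in\cE_0}w(\Gamma)\chi_\Gamma
+\sum_{\Gamma\in\cR}\Big(\sum_{j}f_m(\nu_j)\Big)w(\Gamma)\chi_\Gamma
-\sum_{\Gamma\in\cR}f_m(1)\,w(\Gamma)\chi_\Gamma .
\end{equation}
So we must show that $N$ is constant on generic configurations.

\section{Proof of Theorem \ref{main}}

The values of $N$ are rational functions of $z$, so we may fix a real number $z>1$. Then
$w(\Gamma)$ makes sense for real slopes.

Let $\eps$ be irrational. For $a=me$, with $e\in\Z^2$ primitive and $m$ a positive integer, let
$\theta\in(0,1)$ be the fractional part of $e\wedge\eps$, and put
$$\kappa_\eps(a)=\frac{m\,\ch{m(1-2\theta)}}{\sh m}\,.$$
Note that $\kappa_\eps(-a)=\kappa_\eps(a)$, and that $\kappa_\eps(a)\to m\,c(m)$ as $\eps\to0$.

\begin{proposition}\label{twisted}
For every irrational $\eps$, the function
\begin{equation}\label{Neps}
N_\eps=\frac12\sum_{\Gamma\in\cE_\eps}w(\Gamma)\chi_\Gamma
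+\sum_{\Gamma\in\cR}\big(c(1)-\kappa_\eps(a_\Gamma)\big)w(\Gamma)\chi_\Gamma
\end{equation}
is constant outside a finite union of hyperplanes in $\R^{2n}$.
\end{proposition}

We prove this in Sections \ref{sec-res}--\ref{sec-triangle} and deduce the theorem in Section
\ref{sec-limit}.

\subsection{Walls and resolutions}\label{sec-res}

Consider the finitely many hyperplanes $l_E=0$ of the types in $\cE_\eps\cup\cR$ with nonempty
cone. The function $N_\eps$ is constant on each chamber of their complement. Let $\bx^*$ consist of
distinct points and lie on exactly one of these hyperplanes, $H$. The remaining points of the
hyperplanes form a set of codimension two. So it is enough to show that $N_\eps$ has the same
value on both sides of $H$ near $\bx^*$.

Only the types $\Gamma$ with $\bx^*\in\partial C(\Gamma)$ matter. Near $\bx^*$, the cone of such a
type is one side of $H$, and Lemma \ref{walls} applies. Contract $Z$ to a vertex $O$. This gives a
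marked graph $G$, together with a placement through $\bx^*$ with positive lengths. We group the
types according to the pair $(G,O)$.

A \emph{resolution} of $(G,O)$ is a type in $\cE_\eps\cup\cR$ obtained by replacing $O$ either
by an edge, or by a triangle with trivalent vertices whose slopes admit a positive relation.
\emph{The group of $(G,O)$ consists of all its resolutions.} Indeed, by Lemma \ref{unique}, the
placement of a resolution through $\bx^*$ is that of $G$, with the new edges of length zero. These
edges can be given small positive lengths without violating (\ref{closing}). For a triangle, use the
positive relation. For a new edge of the cycle, adjust the lengths of two old edges with independent
slopes, which exist by Lemma \ref{walls}(i). Hence $\bx^*$ is a boundary point of the cone of the
resolution. By (F2) applied to $G$, different ways of resolving $O$ give different types.

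For each $(G,O)$ we shall find a linear form $\lambda(\bx)$ which, for every resolution, is a
nonzero multiple of the length of a new edge. Then $H$ is given by $\lambda=0$, and the sign of the
multiple tells on which side the resolution lies. The \emph{jump} of the group is its contribution
to $N_\eps$ on the side $\lambda>0$ minus its contribution on the side $\lambda<0$. We show that
every jump is zero. The factors of $w$ coming from the vertices other than $O$ are common to the
group, and we omit them.

Call $O$ \emph{critical} if it is trivalent and $O=p_i$ with $i\le n_v$. Contracting a triangle,
or an edge at the distinguished vertex, always gives a critical vertex. Hence, if $O$ is not
critical, all resolutions replace it by an edge, and they all have the same coefficient $\frac12$ or
$c(1)-\kappa_\eps(a_\Gamma)$ in (\ref{Neps}). We then omit this coefficient too.

For any $a_1,a_2,a_3\in\R^2$, summing over the cyclic permutations of the indices, we have
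\begin{equation}\label{jacobi}
\sum_{\rm cyc}\sh{a_1\wedge a_2}\sh{(a_1+a_2)\wedge a_3}=0,\qquad
\sum_{\rm cyc}\ch{a_1\wedge a_2}\sh{(a_1+a_2)\wedge a_3}=0 .
\end{equation}
Indeed, put $\alpha=a_1\wedge a_2$, $\beta=a_2\wedge a_3$, $\gamma=a_3\wedge a_1$. The sum
$$\sum_{\rm cyc}z^\alpha\sh{\beta-\gamma}
=\sum_{\rm cyc}\big(z^{\alpha+\beta-\gamma}-z^{\gamma+\alpha-\beta}\big)$$
telescopes to zero. Now replace $z$ by $z^{-1}$, and add or subtract the two identities.

\subsection{Degeneration at an unmarked vertex}

Let $O$ be unmarked. It has three incoming edges, with slopes $a_1,a_2,a_3$, and a resolution is a
choice of the two that meet first. Let $\lambda$ be the left side of (\ref{three}). It is
cyclically symmetric, and by (\ref{moment}) it is the same linear form for all resolutions. Since
$\sh t$ is odd, (\ref{three}) shows that the jump is the first sum in (\ref{jacobi}). Here a choice
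that violates (T3) gives a zero term. So the jump vanishes.

\subsection{Degeneration at a marked vertex}\label{sec-marked}

Let $O=p_i$. Contracting $Z$ cuts one component of $\Gamma\setminus\bp$ into two trees. Thus one
component $K$ of $G\setminus\bp$ is a tree without ends, and each of the others is a tree with one
end. Put
$$\lambda(\bx)=\sum x_r\wedge a_F ,$$
where $F$ runs over the oriented edges that lead from a marked vertex $p_r$ into $K$.

Suppose that, in a resolution, exactly one of these edges, with slope $a$, starts at a new vertex $V$
instead of $p_i$. Summing the Menelaus relation over the vertices of $K$ gives
\begin{equation}\label{side}
\lambda(\bx)=\big(x_i-h(V)\big)\wedge a .
\end{equation}

Let $a_1,\dots,a_d$ be the slopes of the edges leaving $O$, where $d=3$ or $4$. Let $J$ be the set
of indices of those that lead into $K$. To replace $O$ by an edge, we move two edges $j,k$ to a new
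unmarked vertex $V$, placed at $x_i+l(a_j+a_k)$. Condition (T2) holds if and only if exactly one of
them leads into $K$, say $j\in J$ and $k\notin J$. Then (\ref{side}) becomes
\begin{equation}\label{side2}
\lambda=l\;a_j\wedge a_k .
\end{equation}

Assume now that $O$ is not critical. By (\ref{side2}), the jump is $\sum_{j\in J,\,k\notin J}t_{jk}$,
where
$$t_{jk}=\sh{a_j\wedge a_k}\quad\text{if }d=3,\qquad
t_{jk}=\sh{a_j\wedge a_k}\ch{a_r\wedge a_s}\quad\text{if }d=4,$$
and $r,s$ are the two remaining indices. As before, a choice that violates (T3) gives a zero term.
Since $t_{jk}=-t_{kj}$, the jump equals $\sum_{j\in J}\sum_{k\ne j}t_{jk}$. Substitute
$a_j=-\sum_{k\ne j}a_k$ into the inner sum. For $d=3$ its two terms are opposite, and for $d=4$ it
vanishes by the second identity in (\ref{jacobi}). So the jump vanishes.

\subsection{Degeneration at a critical vertex}\label{sec-triangle}

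Let $O=p_i$ be critical, and keep $K$ and $\lambda$ from Section \ref{sec-marked}. Now $G$ is a
tree, so exactly one edge at $O$ leads into $K$. Number the edges so that this one has slope $a_3$,
and
$$\mu:=a_1\wedge a_2=a_2\wedge a_3=a_3\wedge a_1\ge0 .$$
There are two kinds of resolutions (Figure \ref{fig}). As we shall see, either kind forces $\mu>0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\foreach \s/\t in {0/1,12/-1}{
\begin{scope}[xshift=\s cm]
\draw[very thick] (-1,0)--(0,0);
\draw (0.9,0.9)--(0,0)--(0.9,-0.9);
\fill (0.4,0.4*\t) circle (2.3pt);
\end{scope}}
\foreach \s/\t in {2.8/1,9.2/-1}{
\begin{scope}[xshift=\s cm]
\draw[very thick] (-1.1,0)--(-0.4,0);
\draw (-0.4,0)--(0.3,0.35)--(0.3,-0.35)--cycle;
\draw (0.3,0.35)--(0.85,0.9);
\draw (0.3,-0.35)--(0.85,-0.9);
\fill (0.3,0.35*\t) circle (2.3pt);
\node at (0.68,-0.28) {$V_1$};
\node at (0.68,0.26) {$V_2$};
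\node at (-0.5,0.3) {$V_3$};
\end{scope}}
\begin{scope}[xshift=6cm]
\draw[very thick] (-1,0)--(0,0);
\draw (0.9,0.9)--(0,0)--(0.9,-0.9);
\fill (0,0) circle (2.3pt);
\node at (0.9,-0.5) {$a_1$};
\node at (0.9,0.5) {$a_2$};
\node at (-0.6,0.25) {$a_3$};
\node at (0,-1.4) {$G$};
\end{scope}
\node at (1.4,-1.4) {$\lambda>0$};
\node at (10.6,-1.4) {$\lambda<0$};
\end{tikzpicture}
\caption{Resolutions of a critical vertex. The thick edge leads into $K$.}\label{fig}
\end{figure}

{\it Rational resolutions.} By (T3) these require $\mu>0$. By (\ref{side2}), the point $p_i$ moves
onto the edge of slope $a_2$ on the side $\lambda>0$, and onto the edge of slope $a_1$ on the side
$\lambda<0$. Together these two types contribute
\begin{equation}\label{jump0}
\sh\mu\big(\kappa_\eps(a_1)-\kappa_\eps(a_2)\big)
\end{equation}
to the jump.

\smallskip
{\it Elliptic resolutions.} Replace $O$ by a triangle $V_1V_2V_3$, where $V_j$ carries the edge of
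slope $a_j$. The slopes of the sides $V_1V_2$, $V_2V_3$, $V_3V_1$ are, respectively,
$$u_3=u,\qquad u_1=u-a_2,\qquad u_2=u+a_1,\qquad\text{where }u\in\pm\eps+\Z^2 .$$
The signed multiplicities of the vertices are the nonzero numbers
$$\mu_1=u_2\wedge u_3=a_1\wedge u,\qquad \mu_2=u_3\wedge u_1=a_2\wedge u,\qquad
\mu_3=u_1\wedge u_2=\mu-\mu_1-\mu_2 .$$
By (\ref{cramer}), the only relation among the slopes, up to scale, is $\sum\mu_ju_j=0$. As
$\sum\mu_j=\mu\ge0$, a positive relation exists exactly when $u$ belongs to
$$T=\big\{u\in\pm\eps+\Z^2\ :\ \mu_1,\mu_2,\mu_3>0\big\}.$$
Condition (T2) holds if and only if $p_i$ is $V_1$ or $V_2$. Let $l$ be the length of the side joining
$p_i$ to $V_3$. Since $a_3=u_1-u_2$, formula (\ref{side}) gives
$$\lambda=-l\,u_1\wedge a_3=l\mu_3\quad\text{if }p_i=V_2,\qquad
\lambda=l\,u_2\wedge a_3=-l\mu_3\quad\text{if }p_i=V_1 .$$
By (\ref{rules}), the elliptic resolutions therefore contribute
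\begin{equation}\label{jump1}
\frac12\sum_{u\in T}\sh{\mu_3}\big(\sh{\mu_1}\ch{\mu_2}-\ch{\mu_1}\sh{\mu_2}\big)
=\sum_{u\in T}\big(\ch{\mu-2\mu_2}-\ch{\mu-2\mu_1}\big).
\end{equation}

\begin{lemma}\label{lattice}
For $j=1,2$ we have $\displaystyle\sum_{u\in T}\ch{\mu-2\mu_j}=\sh\mu\,\kappa_\eps(a_j)$.
\end{lemma}

{\bf Proof.} Let $P$ be the parallelogram $0<\mu_1,\mu_2<\mu$, which is spanned by $a_2$ and $-a_1$.
The set $T$ consists of the points of the two cosets in the half $\mu_3>0$ of $P$. The reflection
$u\mapsto a_2-a_1-u$ exchanges the two halves, and it exchanges the two cosets. It sends $\mu_j$ to
$\mu-\mu_j$, so it preserves the summand. Neither coset meets the sides or the diagonal of $P$.
Hence we may sum over $P\cap(\eps+\Z^2)$ instead of $T$.

Write $a_j=me$ and $\mu=m\nu$, with $e$ and $\theta$ as in the definition of $\kappa_\eps(a_j)$. On
$P\cap(\eps+\Z^2)$, the function $e\wedge u=\mu_j/m$ takes the values $\theta+k$ with $0\le k<\nu$.
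Each value is taken $m$ times, because the level sets in $P$ are segments of lattice length $m$.
So the sum equals
$$m\sum_{k=0}^{\nu-1}\ch{m(\nu-1-2k)+m(1-2\theta)}=m\,\frac{\sh\mu}{\sh m}\,\ch{m(1-2\theta)},$$
as required.
\proofend

By Lemma \ref{lattice}, the contributions (\ref{jump0}) and (\ref{jump1}) cancel. This proves
Proposition \ref{twisted}.

\subsection{Passage to integral slopes}\label{sec-limit}

Let $\eps\to0$ along a sequence of irrational vectors with $|\eps|<1$. We claim that
$N_\eps(\bx)\to N(\bx)$ for all $\bx$ outside finitely many hyperplanes.

The second sum in (\ref{Neps}) tends to the last term of (\ref{N}), because
$c(1)-\kappa_\eps(a_\Gamma)\to-f_m(1)$.

For the first sum, let $\cF$ be the finite set of marked graphs that satisfy all the conditions
defining $\cE_0$, except possibly (T3), and that have a cycle with at least three edges and slopes of norm at
most $D+1$. It contains all types of $\cE_0$ with nonempty cone. For each $\Gamma\in\cF$, choose an
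orientation of the cycle, and let $\Gamma^\pm$ be obtained by adding $\pm\eps$ to the slopes along
it. Every type of $\cE_\eps$ with nonempty cone has the form $\Gamma^\pm$. The graph $\Gamma$ and
the sign are unique, by (F2) and the disjointness of the cosets $\pm\eps+\Z^2$. Also
$w(\Gamma^\pm)\to w(\Gamma)$.

If $\Gamma$ violates (T3), then $w(\Gamma)=0$, and $\Gamma^\pm$ contribute nothing to the limit.
Otherwise $\Gamma\in\cE_0$. Then both $\Gamma^\pm$ are types for small $\eps$, and their lengths at
$\bx$ tend to those of $\Gamma$ by Lemma \ref{unique}. Take $\bx$ outside the zero sets of the
nonzero forms $l_E$ of all $\Gamma\in\cF\cap\cE_0$. By Lemma \ref{flat}, there are two cases.

\smallskip
{\it The type $\Gamma$ is not flat.} No length vanishes at $\bx$, so
$\chi_{\Gamma^\pm}(\bx)=\chi_\Gamma(\bx)$ for small $\eps$. Together, $\Gamma^+$ and $\Gamma^-$
contribute $w(\Gamma)\chi_\Gamma(\bx)$ to the limit. Since flat types have empty cones, these
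contributions add up to the first term of (\ref{N}).

\smallskip
{\it The type $\Gamma$ is flat.} Let its base $E$ run from $U$ to $V$, and let $p$ be the marked
vertex of the triangle. There is no contribution unless all lengths of $\Gamma$ other than $l_E$ are
positive at $\bx$, so assume that they are. Then $pU$ and $pV$ point in the same direction. Their
slopes are $je$ and $(m-j)e$, with $e$ primitive and $0<j<m$, and in particular $p$ is trivalent.
With the cycle oriented as $pUV$, equation (\ref{closing}) for $\Gamma^\pm$ reads
$$l_{pU}(je\pm\eps)+l_E(a_E\pm\eps)=l_{pV}\big((m-j)e\mp\eps\big).$$
Taking the wedge product with $e$, we get
$$l_E\,(a_E\pm\eps)\wedge e=\mp(l_{pU}+l_{pV})\;\eps\wedge e .$$
Here $a_E\wedge e\ne0$ by (T3), and $\eps\wedge e\ne0$. So, for small $\eps$, the length $l_E$ is
positive for exactly one of the two signs. The contribution to the limit is $\frac12w(\Gamma)$.

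Now contract $E$, and merge $pU$ and $pV$ into one edge of slope $me$. We obtain a type
$\Gamma'\in\cR$ with $\bx\in C(\Gamma')$, a neighbor $V'$ of its distinguished vertex, and an integer
$0<j<m$. Conversely, each such triple $(\Gamma',V',j)$ comes from exactly one flat type: the second
edge entering $V'$ must be attached to $U$, and the edge leaving $V'$ to $V$. Write $\mu(V')=m\nu$.
Then $\mu(U)=j\nu$ and $\mu(V)=(m-j)\nu$, while $p$ gives the factor $\ch0=2$. Hence
$$\frac12w(\Gamma)=\frac{\sh{j\nu}\sh{(m-j)\nu}}{\sh{m\nu}}\;w(\Gamma').$$
By (\ref{fsum}), the sum over $j$ is $f_m(\nu)w(\Gamma')$. Summing over $V'$ and $\Gamma'$ gives the
middle term of (\ref{N}), and the claim is proved.

\smallskip
By the claim and Proposition \ref{twisted}, the function $N$ is constant outside countably many
hyperplanes, hence on a dense set. It is also locally constant on the open set of generic
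configurations. So it is constant on that set, which proves Theorem \ref{main}.
\proofend

\section{A computation}

We illustrate the method on $\Delta=\{a_1,a_2,a_3\}$, where $n_v=n_e=1$. Let $\mu=a_1\wedge a_2>0$, and
let $m_j$ be the lattice length of $a_j$. Take $x_2-x_1$ general in the cone spanned by $a_2$ and
$a_3$. Exactly one rational curve passes through $\bx$, and it has $p_1$ on the end $a_1$.

The elliptic curves counted by $N_\eps$ are the triangles of Section \ref{sec-triangle}. The point
$p_1$ is a vertex of the triangle, and $p_2$ lies on the broken line formed by the opposite side and its two
ends. Seen from $p_1$, this broken line sweeps out the cone spanned by these two ends exactly once. So each
$u\in T$ gives one curve, and it has $p_1=V_1$. Its weight is
$$\ch{\mu_1}\sh{\mu_2}\sh{\mu_3}=\ch\mu+\ch{\mu-2\mu_1}-\ch{\mu-2\mu_2}-\ch{\mu-2\mu_3}.$$
By cyclic symmetry Lemma \ref{lattice} also holds for $j=3$, and its proof shows that $|T|=\mu$.
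Therefore
$$N_\eps=\frac{\sh\mu}2\Big(\mu\,c(\mu)+2c(1)-\sum_{j=1}^3\kappa_\eps(a_j)\Big),\qquad
N=\frac{\sh\mu}2\Big(\mu\,c(\mu)+2c(1)-\sum_{j=1}^3m_jc(m_j)\Big).$$

For instance, $\Delta=\{(0,-2),(2,1),(-2,1)\}$ gives $N=\sh2^2$. This agrees with the direct count
(\ref{N}). There is one integral triangle, and its vertices have multiplicities $2,1,1$. Depending on
$\bx$, formula (\ref{N}) gives either $\sh2\ch1\sh1$ or
$\ch2\sh1^2+\sh4\big(f_2(2)-f_2(1)\big)$, and both are equal to $\sh2^2$.

\end{document}
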